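# Sharp stability of planar contact waves of arbitrary strength for the compressible Navier–Stokes equations in $\mathbb R^2$ and $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that planar viscous contact waves of the full compressible Navier–Stokes equations are asymptotically stable in $\mathbb R^n$, $n=2,3$, under small $H^4$ perturbations. The temperature jump may be arbitrarily large if the layer is initially wide enough. For small jumps no condition on the width is needed. In $L^\infty$, the velocity and pressure perturbations are $O(t^{-n/4})$, and the density and temperature perturbations are $o(t^{1/2-n/4})$. Both exponents are optimal. Earlier whole-space results required $n=3$ and a small jump, and gave slower rates.

## 1. Introduction

Consider the equations of a viscous, heat-conducting ideal gas in $\mathbb R^n$:
$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad \rho Du+\nabla p=\mathcal Lu,\qquad \frac{\rho D\theta}{\gamma-1}+p\operatorname{div}u=\kappa\Delta\theta+Q. \tag{1.1}
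$$
Here $p=\rho\theta$, $D=\partial_t+u\cdot\nabla$, and
$$
\mathcal Lu=\mu\Delta u+(\nu-\mu)\nabla\operatorname{div}u,\qquad Q=\tfrac\mu2|\nabla u+\nabla u^\top|^2+(\nu-2\mu)(\operatorname{div}u)^2,
$$
with constants $\mu,\nu,\kappa>0$ and $\gamma>1$. We have rescaled $\theta$ and $\rho$ so that the gas constant and the far-field pressure equal $1$.

Write $x=(x_1,x_\perp)$ and $y=x_1/\sqrt t$, and let a prime denote $\partial_1$. Put $a=(\gamma-1)\kappa/\gamma$. Let $\theta_\pm>0$ and $\delta=|\theta_+-\theta_-|>0$. The equation $\tilde\rho_t=a(\log\tilde\rho)''$ has a monotone self-similar solution $\tilde\rho(y)$ with limits $1/\theta_\pm$ as $y\to\pm\infty$ [8]. The contact profile $(\tilde\rho,\tilde u,\tilde\theta)$ is given by
$$
\Theta=1/\tilde\rho,\qquad \tilde u=a\Theta',\qquad \tilde\theta=\Theta-\tfrac{\gamma-1}2\tilde u^2 .
$$

We prescribe data at a time $t=T\ge1$, when the layer has width $\sqrt T$. The profile is only an approximate solution, and its error is not square integrable in $x_\perp$. As in [1], we therefore perturb the exact planar solution $(\bar\rho,\bar ue_1,\bar\theta)$ that equals the profile at $t=T$. Set
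$$
U=(\phi,\psi,\zeta)=(\rho-\bar\rho,\ u-\bar ue_1,\ \theta-\bar\theta),\qquad P=p-\bar p,\qquad \varepsilon=\|U(T)\|_{H^4}.
$$

### Previous results

To my knowledge there are two stability theorems in the whole space. Both concern $n=3$ and small $\delta$.

* Huang, Li, Wu and Xu [1] take $T=1$ and $\varepsilon$ small. They prove
$$\|U\|_\infty\le C\varepsilon t^{-1/4+C\sqrt\delta},\qquad \|(P,\psi,\nabla U,\nabla^2U)\|_\infty\le C\varepsilon t^{-1/2+C\sqrt\delta}.$$
Their energy bound grows like $t^{C\sqrt\delta}$.
* Li and Liu [2] allow $H^2$ data with small $L^2$ norm, and backgrounds containing a large planar perturbation. Their decay rate is $t^{-1/20}$.

Small waves on $\mathbb R\times\mathbb T^2$ are treated in [3], and on $\mathbb R$ in [4, 5, 6]. Zheng [7] studies large jumps in one dimension, around a specially prepared profile with small gradient.

### The result

**Theorem 1.** Let $n\in\{2,3\}$ and let $\mathcal K\subset(0,\infty)$ be any compact set. There are $T_*,\delta_*>0$, depending only on $\mathcal K,\mu,\nu,\kappa,\gamma$, with the following property. Suppose that $\theta_\pm\in\mathcal K$, that $T\ge1$, and that **either $T\ge T_*$ or $\delta\le\delta_*$**. Then there are $\varepsilon_0,C>0$, which may also depend on $T$ but not on $\delta$, such that:

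**(a)** The planar solution is global, and $|(\bar\rho,\bar u,\bar\theta)-(\tilde\rho,\tilde u,\tilde\theta)|\le C\sqrt\delta\,t^{-7/10}$.

**(b)** If $\varepsilon\le\varepsilon_0$, then (1.1) has a unique global strong solution, with $U\in C([T,\infty);H^4)$ and with $\rho,\theta$ bounded away from zero. It satisfies
$$
\sum_{j=0}^3t^{j}\|\nabla^j(P,\psi)\|_2^2+\sum_{j=0}^4t^{j-1}\|\nabla^jU\|_2^2+\int_T^\infty\|\nabla(P,\psi,\nabla\zeta)\|_2^2\,ds\le C\varepsilon^2. \tag{1.2}
$$
Consequently
$$
\|\nabla^j(P,\psi)\|_\infty\le C\varepsilon t^{-\frac n4-\frac j2}\ \ (j\le1),\qquad \|\nabla^jU\|_\infty\le C\varepsilon t^{\frac12-\frac n4-\frac j2}\ \ (j\le2). \tag{1.3}
$$
Moreover $\|U(t)\|_\infty=o(t^{1/2-n/4})$ for each solution. In particular $\|U(t)\|_\infty\to0$ also when $n=2$.

**(c)** The rates are optimal. If $\vartheta(t)\to0$, then neither of the bounds
$$\|\psi(t)\|_\infty\le\varepsilon\,\vartheta(t)\,t^{-n/4},\qquad \|\zeta(t)\|_\infty\le\varepsilon\,\vartheta(t)\,t^{1/2-n/4}$$
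holds for all $t\ge T$ and all $U(T)\in C_c^\infty$ that are sufficiently small in $H^4$.

Three things are new.

1. The strength $\delta$ is arbitrary.
2. The scaling-critical case $n=2$ is covered.
3. In the setting of [1], the loss $t^{C\sqrt\delta}$ disappears and the velocity–pressure rate improves to $t^{-3/4}$. The exponents $1/4$ and $3/4$ cannot be improved.

We do not treat a strong layer that is initially narrow. Nor do we treat the rougher data and large planar perturbations of [2].

### Method

The linearized equations contain terms of size $\delta/t$, which Gronwall's inequality turns into growth. Three facts replace smallness.

* The layer is monotone, so sound escapes from it (Section 5, Step 1).
* The profile satisfies $-t\tilde\rho_t\le\tilde\rho/e$ for every strength, which makes the entropy estimate coercive (Step 2).
* The remaining coupling involves only the normal component of a divergence-free field. A bounded tangential Fourier multiplier absorbs it (Step 3).

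The use of an exact planar background and of a spatial weight on the entropy comes from [1]. The variable $u-a\nabla\theta$ and the div–curl estimates are ideas from low Mach number theory [10, 11]. Monotonicity of the profile is used in one-dimensional estimates in [3, 5]. The multiplier is a ghost weight in the spirit of [12, 13]. A decreasing transverse multiplier also appears in [2].

## 2. Preliminaries

In Sections 2–5 we assume $t\ge T\ge T_*$, with $T_*$ large. From now on $C,c>0$ are independent of $t,T,\delta$, while $C_T$ may depend on $T$. Note that $\delta\le C$. We write $\langle y\rangle=(1+y^2)^{1/2}$. The letter $g$ denotes a Gaussian $e^{-cy^2}$ whose exponent may change from line to line. Put $\|\cdot\|=\|\cdot\|_2$ and
$$\|f\|_{(k)}^2=\sum_{j\le k}t^j\|\nabla^jf\|^2 .$$
Up to the factor $t^{n/4}$, $\|f\|_{(k)}$ is the $H^k$ norm in the *rescaled variable* $x/\sqrt t$. Sobolev, Moser, interpolation and elliptic estimates for these norms are applied in that variable.

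We use the standard local theory ([9]; see also [1, Lemma 6.1]). An $H^s$ perturbation, $s\ge4$, of a smooth reference state has a unique local solution with $U\in C_tH^s$ and $(\psi,\zeta)\in L^2_tH^{s+1}$. It continues as long as $\|U\|_{H^s}$ stays bounded and $\rho,\theta$ stay bounded below. On a fixed time interval, small data and sources produce a solution bounded linearly by them. Energy identities at top order are justified by mollification.

**Lemma 2.** For $j\ge1$,
$$|\partial_1^j\Theta|\le C_j\delta t^{-j/2}g,\qquad |\Theta'|\ge c\delta t^{-1/2}e^{-Cy^2},\qquad \tilde\rho_t\ge-\frac{\tilde\rho}{et}.$$

*Proof.* The function $f=\frac d{dy}\log\tilde\rho$ satisfies $a\,df/dy=-y\tilde\rho f/2$ and $\int f\,dy=\log(\theta_-/\theta_+)$. This gives the first two bounds.

Put $b=yf/2=-t\tilde\rho_t/\tilde\rho$ and $s=y^2\tilde\rho/(2a)$. Differentiation shows that $I=\frac a2f^2\tilde\rho^{-1}e^{2b+s}$ is constant, so
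$$b^2e^{2b}=Ise^{-s}.$$
On one of the two half-lines $b\le0$, and that half-line contains a point where $s=1$. At that point $I/e=b^2e^{2b}\le e^{-2}$. Hence $b^2e^{2b}\le e^{-2}$ everywhere, and so $b\le1/e$. ∎

### Exact identities

Set
$$
W=u-a\nabla\theta,\quad Z=\nabla\theta,\quad \mathbf X=(p-1,W,Z),\quad V=1/\rho,\quad q=\log p,\quad \sigma=p^{1-1/\gamma}/\theta .
$$
A *monomial* is a smooth function of $(p,\theta)$ times a product of $i$ components of $\mathbf X$ and $j$ components of $\nabla\mathbf X$. Its degree is $i+2j$. An expression *has degree $d$* if it is a finite sum of monomials of degree at least $d$. The letter $N$ stands for any expression of degree $3$ in which undifferentiated $W$ occurs only through $W\cdot\nabla\mathbf X$. Define
$$
\begin{gathered}
H_0=a\operatorname{div}Z-(\gamma-1)\operatorname{div}W,\qquad H=H_0+(\gamma-1)\big(Q-(p-1)\operatorname{div}u\big),\\
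K=(Z/\theta-\nabla q)H-\rho Z_j\nabla u_j .
\end{gathered}
$$
Both $H-H_0$ and $K$ are of type $N$. From (1.1) we obtain
$$\rho D\theta=H,\qquad Dp+\gamma p\operatorname{div}u=\gamma a\Delta\theta+(\gamma-1)Q,\qquad D\sigma=-\frac\sigma p\Big(a\Delta\theta+\frac{\gamma-1}\gamma Q\Big).$$
It follows that
$$
p_t+\gamma\operatorname{div}W=N,\qquad \rho DZ=\nabla H+K,\qquad \rho DW+\nabla p=\mathcal Lu-a\nabla H-aK, \tag{2.1}
$$
$$
\sigma_t+a\Delta\log\theta=\frac\sigma\theta\,W\cdot Z+N. \tag{2.2}
$$
Next put $G=\rho u-\nu Z/\theta$ and $\Xi=\nu(u\cdot Z/\theta)\,\mathrm{Id}-\rho u\otimes u$. Inserting $\operatorname{div}u=D\log\theta-Dq$ into the momentum equation gives
$$
\partial_t(G+\nu\nabla q)+\nabla(p+\nu u\cdot\nabla q)=\mu(\Delta u-\nabla\operatorname{div}u)+\operatorname{div}\Xi . \tag{2.3}
$$

## 3. A smoothing estimate

We compare a solution with a planar reference state, denoted by bars, and write $[f]=f-\bar f$. Let $w=[W]$ and $z=\nabla\zeta$, so that $\psi=w+az$. For $k\ge3$ set
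$$
X=(P,w,z,t^{-1/2}\zeta),\qquad \mathsf d=|\nabla X|+t^{-1/2}|X|,\qquad \mathcal N_k=\|X\|_{(k)}^2+t^k\|\nabla^{k+1}P\|^2 .
$$
We need two cases.

* **(i)** $n\in\{2,3\}$ and the reference state solves (1.1). Put $\mathsf F=\|\zeta\bar p'\|_{(k-1)}$.
* **(ii)** $n=1$ and $(\bar p,\bar u,\bar\theta)=(1+\pi,\tilde u,\Theta)$, where $\pi=\nu\tilde u'-\tilde\rho\tilde u^2-a\Theta_t/\Theta$. Put $\mathsf F=\delta t^{-7/4}$.

In case (ii) we have $\pi=O(\delta t^{-1}g)$ and
$$\tilde\rho_t+(\tilde\rho\tilde u)'=0,\qquad (\tilde\rho\tilde u)_t+(\tilde\rho\tilde u^2+\pi)'=\nu\tilde u'',\qquad \tilde\rho(\Theta_t+\tilde u\Theta')=a\Theta''.$$
So this reference state satisfies (1.1) and (2.1)–(2.3) up to residuals $O(\delta t^{-2}g)$. Their $\|\cdot\|_{(k)}$ norms are at most $C\mathsf F$.

In both cases we assume, for a sufficiently small constant $\varepsilon_*$,
$$
|\bar\theta-\Theta|\le Ct^{-1/2},\qquad |\partial_1^j\bar{\mathbf X}|\le Ct^{-(1+j)/2}\ \ (j\le k+2),\qquad t^{1-n/2}\mathcal N_k\le\varepsilon_*. \tag{3.1}
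$$
Then $t^{1/2}|X|+t|\nabla X|$ is small, by Sobolev embedding.

If $\mathcal F$ has degree $d$, then $t^{d/2}\mathcal F$ is a smooth function of $(t^{-1/2},\theta,t^{1/2}\mathbf X,t\nabla\mathbf X)$. The mean value theorem and Moser's inequality give
$$
|[\mathcal F]|\le Ct^{1-d/2}\mathsf d,\qquad \|[\mathcal F]\|_{(j)}\le Ct^{(1-d)/2}\|X\|_{(j+1)}\quad(j\le k). \tag{3.2}
$$
If $\nabla\mathbf X$ does not occur in $\mathcal F$, then
$$
|[\mathcal F]|\le Ct^{(1-d)/2}|X|,\qquad \|[\mathcal F]\|_{(j)}\le Ct^{(1-d)/2}\|X\|_{(j)}\quad(j\le k+1). \tag{3.3}
$$

Let $\mathsf w=\operatorname{div}w$, $\mathsf z=\operatorname{div}z$ and $\beta=a(\nu+a)/(\gamma-1)$. Since $[H_0]=a\mathsf z-(\gamma-1)\mathsf w$,
$$
\nu(\mathsf w+a\mathsf z)\mathsf w+[H_0](\beta\mathsf z-a\mathsf w)=\nu\mathsf w^2+\frac{\nu a^2}{\gamma-1}\mathsf z^2+\frac a{\gamma-1}[H_0]^2. \tag{3.4}
$$

**Lemma 3.** For $j\in\{0,k\}$, let $\mathcal C_j=\int\big(\nabla^j[G]\cdot\nabla^{j+1}[q]+\frac\nu2|\nabla^{j+1}[q]|^2\big)$. Then
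$$
\dot{\mathcal C}_j+\|\nabla^{j+1}P\|^2\le\gamma\|\nabla^j\operatorname{div}[G]\|\,\|\nabla^j\mathsf w\|+Ct^{-j-3/2}\|X\|_{(j+1)}^2 ,
$$
with an additional term $Ct^{1-j}\mathsf F^2$ on the right in case (ii).

*Proof.* Take differences in (2.3), apply $\nabla^j$, and test with $\nabla^{j+1}[q]$. The term containing $\mu$ is divergence free and drops out. Up to the residual,
$$
\begin{aligned}
\dot{\mathcal C}_j+\int\nabla^{j+1}P\cdot\nabla^{j+1}[q]={}&-\int\nabla^j\operatorname{div}[G]\cdot\nabla^j[q]_t\\
&+\int\nabla^j\Big(\operatorname{div}[\Xi]-\nu\nabla\big(u\cdot\nabla[q]+\psi_1\bar q'\big)\Big)\cdot\nabla^{j+1}[q].
\end{aligned}
$$
Here $[q]_t=-\gamma\mathsf w+[N]$. The expressions $G$ and $q$ have degree $1$, while $\Xi$ and $q-(p-1)$ have degree $2$. So (3.2)–(3.3) give the stated bound for all terms except the transport term. Since $|\nabla u|+|\nabla[q]|\le C/t$, integration by parts and the Moser commutator inequality bound that term by $Ct^{-j-2}\|X\|_{(j+1)}^2$. Young's inequality handles the residual. ∎

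**Proposition 4.** Under (3.1),
$$
\mathcal N_k(t)\le C\frac{T^2}{t^2}\mathcal N_k(T)+C\|X(t)\|^2+\frac C{t^2}\int_T^t\big(s\|X\|^2+s^3\mathsf F^2\big)\,ds. \tag{3.5}
$$
Moreover $\mathcal U=-\langle\mathcal L\nabla^k\psi,\nabla^k\psi\rangle\sim\|\nabla^{k+1}\psi\|^2$ satisfies
$$
\dot{\mathcal U}+\mathcal U\le Ct^{-k}(\mathcal N_k+\mathsf F^2). \tag{3.6}
$$

*Proof.* Divide the last two equations of (2.1) by $\rho$ and take differences:
$$
P_t+\gamma\mathsf w=f_0,\qquad w_t+V\nabla P=V(\mathcal L\psi-a\nabla[H_0])+f_1,\qquad z_t=V\nabla[H_0]+f_2 .
$$
The $f_i$ consist of terms $[N]$, $\nabla[N]$, $[V]\bar{\mathbf X}''$, $[V]\bar p'$ and residuals. Since $[V]=\zeta/\bar p+\theta[1/p]$, we get
$$
\|f_i\|_{(k-1)}\le C\mathsf f,\qquad \mathsf f:=t^{-1}\|X\|_{(k)}+t^{-3/2}\|X\|_{(k+1)}+\mathsf F .
$$
In case (ii) this uses $\bar p'=O(t^{-3/2})$.

In the rescaled variable, $V$ and $\rho$ are bounded in $W^{k+1,\infty}+H^{k+1}$. Likewise $tV_t$ and $t\rho_t$ are bounded in $W^{k-1,\infty}+H^{k-1}$. They are therefore bounded multipliers on $H^j$, for $j\le k+1$ and $j\le k-1$ respectively.

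Let $A=-\operatorname{div}(V\nabla\,\cdot\,)$ and $\Omega=\operatorname{curl}(\rho w)$, with $\Omega=0$ if $n=1$. Then
$$
\mathsf w_t-AP+A(\nu\mathsf w+\nu a\mathsf z-a[H_0])=f_3,\qquad \mathsf z_t+A[H_0]=f_4,\qquad \Omega_t+\mu A\Omega=f_5,
$$
where
$$
\begin{gathered}
f_3=\operatorname{div}f_1+\mu\nabla V\cdot(\Delta w-\nabla\mathsf w),\qquad f_4=\operatorname{div}f_2,\\
f_5=\operatorname{curl}(\rho f_1+\rho_tw)+\mu\partial_i(\Omega\,\partial_iV)+\mu\Delta(\nabla V\times\rho w).
\end{gathered}
$$
Thus $\|(f_3,f_4,f_5)\|_{(k-2)}\le Ct^{-1/2}\mathsf f$.

Put $|f|_j=\|A^{j/2}f\|$. Elliptic regularity gives $\|f\|+t^{j/2}|f|_j\sim\|f\|_{(j)}$ for $j\le k+1$. For odd $j$ we have $|f|_j=\|V^{1/2}\nabla A^{(j-1)/2}f\|$. So for $1\le j\le k$, of either parity, differentiating the coefficients of $|f|_j^2$ in time places at most $j-1$ derivatives on $V_t$. This costs at most $Ct^{-1-j}\|f\|_{(j)}^2$.

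Test the equations for $P,\mathsf w,\mathsf z,\Omega$ with $\gamma^{-1}A^kP$, $A^{k-1}\mathsf w$, $\beta A^{k-1}\mathsf z$ and $A^{k-1}\Omega$. The terms $\langle\mathsf w,A^kP\rangle$ cancel exactly, and (3.4) gives the dissipation. For the sources use
$$|\langle f_0,A^kP\rangle|\le|f_0|_{k-1}|P|_{k+1},\qquad |\langle f_3,A^{k-1}\mathsf w\rangle|\le|f_3|_{k-2}|\mathsf w|_k,$$
and the same for $f_4,f_5$. With $\mathcal H=\gamma^{-1}|P|_k^2+|\mathsf w|_{k-1}^2+\beta|\mathsf z|_{k-1}^2+|\Omega|_{k-1}^2$, we obtain
$$
\frac d{dt}(t^k\mathcal H)+ct^k\|\nabla^{k+1}(w,z)\|^2\le Ct^{-1}\|X\|_{(k)}^2+C\mathsf f\,\|X\|_{(k+1)} .
$$

Let $E_k=t^k(\mathcal H+\eta_0\mathcal C_k)$, with $\eta_0$ small and fixed. For $T$ large, Lemma 3 and Young's inequality give
$$
\dot E_k+ct^{-1}\|X\|_{(k+1)}^2\le Ct^{-1}\|X\|_{(k)}^2+Ct\mathsf F^2 .
$$
The div–curl estimate, interpolation and the bound $\|[q]-P\|_{(k+1)}\le Ct^{-1/2}\|P\|_{(k+1)}$ show that
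$$c\mathcal N_k-C\|X\|^2\le E_k\le C\mathcal N_k .$$
Also $\mathcal N_k\le(\eta+t^{-1})\|X\|_{(k+1)}^2+C_\eta\|X\|^2$ for every $\eta>0$. Hence $\dot E_k+2E_k/t\le Ct^{-1}\|X\|^2+Ct\mathsf F^2$, which gives (3.5).

Finally, $\psi_t-V\mathcal L\psi=-V\nabla P-u\cdot\nabla\psi+\big([V](\nu\bar u''-\bar p')-\psi_1\bar u'\big)e_1$, up to the residual. Applying $\nabla^k$ and testing with $-\mathcal L\nabla^k\psi$ gives
$$\dot{\mathcal U}+c\|\nabla^{k+2}\psi\|^2\le C\mathcal U+Ct^{-k}(\mathcal N_k+\mathsf F^2).$$
Since $\mathcal U\le C\|\nabla^k\psi\|\,\|\nabla^{k+2}\psi\|$, (3.6) follows. ∎

## 4. The planar wave

In this section $n=1$, $\partial=\partial_1$ and $k=800$. Let $\Pi=p+\frac{\gamma-1}2\rho u^2$. This is a conserved density, and it equals $1$ for the profile.

**Proposition 5.** Suppose that at time $T\ge T_*$,
$$(\rho,\rho u,\Pi)=(\tilde\rho,\tilde\rho\tilde u,1)+Y',\qquad \|Y\|_{(k+2)}\le\sqrt\delta .$$
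Then the solution is global. There is a function $\ell(t)\ge0$ with $\int_T^\infty\ell^2\,dt/t\le C\log T$ such that
$$
|\partial^j(p-1,\,u-\tilde u,\,\theta-\Theta)|\le C\sqrt\delta\,t^{-7/10-j/2}\qquad(j\le6), \tag{4.1}
$$
$$
|\partial^jp|\le\sqrt\delta\,t^{-1-j/2}\Big(Cg+C_T\min\{\ell\langle y\rangle,\,t^{1/4}\}\Big)\qquad(1\le j\le3). \tag{4.2}
$$

*Proof.* Extend $Y=(Y_1,Y_2,Y_3)$ to $t\ge T$ by integrating the conservation laws:
$$
\begin{aligned}
&\partial_tY_1+Y_2'=0,\\
&\partial_tY_2+Y_3'+\tfrac{3-\gamma}2\rho u^2-\nu u'+a\Theta_t/\Theta=0,\\
&\partial_tY_3+\gamma\Pi u-\gamma a(\Pi/\rho)'+b_1\rho u^3+b_2uu'=0 .
\end{aligned}\tag{4.3}
$$
Here and below the $b_i$ are constants.

**Step 1: the bootstrap.** Use case (ii) of Section 3, and assume on a time interval that
$$
\|Y\|\le\sqrt\delta\,t^{1/100},\qquad \mathcal N_k\le\delta t^{-2/3}. \tag{4.4}
$$
Both inequalities are strict at $t=T$, because $\mathcal N_k(T)\le C\delta/T$. They imply (3.1). By (3.3) they also imply $\|Y\|_{(k+1)}\le C\sqrt\delta\,t^{2/3}$. Interpolation then gives
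$$
\|Y\|_{(12)}\le C\sqrt\delta\,t^{1/50},\qquad |\partial^jY|\le C\sqrt\delta\,t^{1/50-1/4-j/2}\quad(j\le11). \tag{4.5}
$$
This proves (4.1) on the interval. It also gives $\|X\|^2\le C\delta t^{-24/25}$, so (3.5) improves the second bound of (4.4) to $\mathcal N_k\le C\delta t^{-24/25}$. It remains to improve the first.

**Step 2: the acoustic variables.** Let $\mathcal O$ denote a sum of terms of the following kinds:

* terms at least quadratic in derivatives of $Y$;
* terms linear in $Y$ of order at least three, where each $\partial$ and each factor $t^{-1/2}$ counts one;
* profile terms $O(\delta t^{-3/2}g)$.

No derivative of $Y$ beyond the fourth will occur in these terms. So (4.5) gives $\|\mathcal O\|_{(5)}\le C\sqrt\delta\,t^{-6/5}$.

Put $B=Y_3'-\Theta Y_1'$ and $\Psi=Y_2-aB$. Up to quadratic terms, $u=\tilde u+\Theta Y_2'-\Theta\tilde uY_1'$ and $\Pi/\rho=\Theta+\Theta B$. Hence (4.3) becomes
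$$
\partial_tY_2+Y_3'=\nu(\Theta Y_2')'-(3-\gamma)\tilde uY_2'-R/t+\mathcal O,\qquad \partial_tY_3+\gamma\Theta\Psi'=\mathcal O, \tag{4.6}
$$
where $R(y)=t\big(a\Theta_t/\Theta+\frac{3-\gamma}2\tilde\rho\tilde u^2-\nu\tilde u'\big)=O(\delta g)$. In particular $B_t=-\gamma(\Theta\Psi')'+\Theta\Psi''+\mathcal O$.

With $2b=\nu+(\gamma-1)a$ and $\Gamma=Y_3-b\Theta\Psi'$, we get
$$
\Psi_t+\Gamma'=b\Theta\Psi''+b_3\Theta'\Psi'-R/t+\mathcal O,\qquad \Gamma_t+\gamma\Theta\Psi'=b\Theta\Gamma''+\mathcal O .
$$
Let $\mathsf c=\sqrt{\gamma\Theta}$, with limits $\mathsf c_\pm$, and let $\xi_\pm=\Psi\pm\Gamma/\mathsf c$. Then
$$
\mathcal T_\pm\xi:=(\partial_t\pm\mathsf c\partial-b\Theta\partial^2)\xi_\pm+\tfrac12\mathsf c'(\xi_+-\xi_-)=-R/t+\mathcal O+\mathcal G .
$$
Here $\mathcal G$ collects the terms in $\Theta'\Psi'$, $\mathsf c_t\Gamma$, $\mathsf c'\Gamma'$ and $(1/\mathsf c)''\Gamma$. By (4.5), $|\partial^j\mathcal G|\le C\sqrt\delta\,t^{-6/5-j/2}g$ for $j\le5$.

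**Step 3: subtracting the emitted sound.** Set
$$
A_0=-\frac{\int R\,dy}{\mathsf c_++\mathsf c_-},\qquad I(y)=-\mathsf c_-A_0-\int_{-\infty}^yR,\qquad d_\pm=A_0\pm I/\mathsf c .
$$
Then $I(\pm\infty)=\pm\mathsf c_\pm A_0$, so $d_\pm$ has Gaussian decay as $y\to\mp\infty$. Also
$$\pm\mathsf cd_\pm'+\tfrac12\mathsf c'(d_+-d_-)=-R/t .$$

Let $F_\pm(t,s)$ solve $\partial_tF=b\theta_\pm\partial_s^2F$ with $F(0,s)=s^{-1/2}\mathbf 1_{s>0}$. Put $f_\pm=\sqrt{\mathsf c_\pm}\,F_\pm(t,\mathsf c_\pm t\mp x_1)$, so that $(\partial_t\pm\mathsf c_\pm\partial-b\theta_\pm\partial^2)f_\pm=0$. The heat kernel formula gives
$$
|\partial^jf_\pm|\le C\big(\sqrt t+|\mathsf c_\pm t\mp x_1|\big)^{-1/2-j},\qquad f_\pm(t,0)=t^{-1/2}+O(t^{-3/2}),
$$
and shows that $F_\pm$ has Gaussian decay as $s/\sqrt t\to-\infty$. Treating $|x_1|\le\mathsf c_\pm t/2$ and its complement separately, we find
$$|\partial^j(f_\pm-t^{-1/2})|\le Ct^{-1-j/2}\langle y\rangle^2 .$$

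Define $\xi_\pm^*=d_\pm f_\pm$. Since $d_\pm(\Theta-\theta_\pm)=O(\delta g)$, we have $\mathcal T_\pm\xi^*=-R/t+O(\delta t^{-3/2}g)$, with the corresponding bounds for derivatives. Moreover $\|\xi^*\|^2\le C\delta^2\log t$, and for $j\ge1$,
$$
\|\partial^j\xi^*\|\le C\delta t^{-j/2},\qquad |\partial^j(\mathsf c\xi^*)|\le C\delta t^{-(1+j)/2}\big(g+\min\{t^{-1/5}\langle y\rangle,t^{1/4}\}\big). \tag{4.7}
$$

**Step 4: local decay.** For $j\le5$ let $\xi^j=t^{j/2}(\mathsf c\partial)^j(\xi-\xi^*)$. The commutators with $\partial_t$ and $\Theta\partial^2$ obey the same pointwise bound as $\mathcal G$. Therefore
$$
\mathcal T_\pm\xi^j=\frac j{2t}\xi^j_\pm+O\Big(t^{-1/2}g\sum_{i<j}|\xi^i|\Big)+O(\sqrt\delta\,t^{-6/5}g)+O_{L^2}(\sqrt\delta\,t^{-6/5}).
$$
Multiply by $2(1\mp\alpha)\xi^j_\pm$ and sum, where $\alpha=\frac12\exp\big(-K_*\int_y^\infty\langle s\rangle^{-2}ds\big)$. For a large fixed $K_*$, the transport and coupling terms give
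$$
\int\Big((\mathsf c\alpha)'|\xi^j|^2-\mathsf c'\alpha(\xi^j_+-\xi^j_-)^2\Big)\ge\int\big(\mathsf c\alpha'-3|\mathsf c'|\alpha\big)|\xi^j|^2\ge c\,\mathcal M_j,
$$
where $\mathcal M_j=t^{-1/2}\|\langle y\rangle^{-1}\xi^j\|^2$.

The errors from $\alpha_t$ and from the viscous term are at most $Ct^{-1}\int\langle y\rangle^{-1}|\xi^j|^2\le\eta\mathcal M_j+C_\eta t^{-3/2}\|\xi^j\|^2$. Using $\|\xi^j\|\le C\sqrt\delta\,t^{1/50}$ and, for $j\ge1$, $t^{-1}\|\xi^j\|^2\le C\|\partial\xi^{j-1}\|^2$, we obtain
$$
\frac d{dt}\sum_\pm\int(1\mp\alpha)|\xi_\pm^j|^2+c\big(\|\partial\xi^j\|^2+\mathcal M_j\big)\le C\sum_{i<j}\big(\|\partial\xi^i\|^2+\mathcal M_i\big)+C\delta t^{-11/10}.
$$
By induction on $j$,
$$
\|\xi^j(t)\|^2+\int_T^t\big(\|\partial\xi^j\|^2+\mathcal M_j\big)\,ds\le C\delta\log T. \tag{4.8}
$$

Define $\ell^2=t^{-2/5}+\delta^{-1}t\sum_{j\le5}\mathcal M_j$. Then $\int\ell^2dt/t\le C\log T$. Sobolev embedding gives
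$$|\xi^j|\le C_T\sqrt\delta\,t^{-1/2}\min\{\ell\langle y\rangle,t^{1/4}\}\qquad(j\le4).$$
Now
$$p-1=Y_3'-\tfrac{\gamma-1}2\rho u^2,\qquad Y_3=\tfrac12\mathsf c(\xi_+-\xi_-)+b\Theta\Psi'.$$
By (4.5), the terms $\rho u^2$ and $b\Theta\Psi'$ contribute at most $C\sqrt\delta\,t^{-1-j/2}(g+t^{-1/5})$ to $\partial^jp$. Together with (4.7), this proves (4.2).

**Step 5: the entropy mode.** Let $S=Y_1-\tilde\rho Y_3/\gamma$. By (4.3) and (4.6),
$$
S_t=-aB'-\tilde\rho_tY_3/\gamma+\mathcal O,\qquad B=-\Theta S'+Y_3'-\Theta(\tilde\rho Y_3)'/\gamma .
$$
Hence
$$
\frac d{dt}\|S\|^2\le C\|Y_3'\|^2+Ct^{-1}\|gY_3\|^2+C\|S\|\big(t^{-1}\|gY_3\|+\sqrt\delta\,t^{-6/5}\big).
$$
Steps 3 and 4 give $\|gY_3\|\le C\sqrt\delta\,t^{-1/4}(1+\ell)$ and $\int_T^t\|Y_3'\|^2\le C\delta\log t$. Also $\int t^{-5/4}(1+\ell^2)\,dt\le C$. Thus $\|S\|^2\le C\delta\log t$.

With (4.8) we conclude that $\|Y\|^2\le C\delta\log t$. For $T_*$ large this improves (4.4). Estimate (3.6) bounds the one remaining top derivative, so the solution is global. ∎

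## 5. The lowest-order estimate

Now let $n\in\{2,3\}$ and $k=3$. The reference state is a planar solution from Proposition 5. By (4.1),
$$|\bar W|\le Ct^{-7/10},\qquad |\partial_1^j\bar{\mathbf X}|\le C\mathfrak g\,t^{-(1+j)/2}\quad(j\le5),\qquad \mathfrak g:=\delta g+t^{-1/5}.$$

Define the weights
$$
\chi=\frac{x_1^2}{t^{3/2}+x_1^2},\qquad \omega=\frac1t+\frac{\chi^2}T,\qquad \lambda=\min\{\langle y\rangle^2,t^{1/2}\}.
$$
We have $-\omega_t=t^{-2}+3(Tt)^{-1}\chi^2(1-\chi)$, $\ \chi'^2=4t^{-3/2}\chi(1-\chi)^3$ and $t\chi^2\le y^4$. Therefore
$$
\frac1t\le\omega\le\min\Big\{\frac2T,\frac{\langle y\rangle^4}t\Big\},\quad \lambda^2\le CTt\omega,\quad \frac1{t^2}\le-\omega_t\le\frac{3\omega}t,\quad \omega'^2\le\frac{C}{\sqrt T}\,\omega|\omega_t|. \tag{5.1}
$$
Set
$$\mathcal E=\|X\|^2+\|\omega^{1/2}\zeta\|^2,\qquad \mathcal N=\mathcal N_3+\|\omega^{1/2}\zeta\|^2,\qquad \Lambda=t^{-6/5}+\ell^2/t .$$

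Let $h=\Theta[\sigma]$ and $m=[\rho u-a\nabla\log\theta]$. Decompose $m$ orthogonally in $L^2(\Theta\,dx)$ as
$$m=\tilde\rho v+\nabla\varphi,\qquad \operatorname{div}v=0 .$$
Then $\|v\|+\|\nabla\varphi\|\le C\|X\|$, and
$$
m_t+\nabla\big(P+a[\log\theta]_t\big)=\mathcal L\psi-\operatorname{div}[\rho u\otimes u]. \tag{5.2}
$$
The dissipation is $\mathcal D=\|\nabla X\|^2+\|\nabla v\|^2+\mathcal A+\mathcal B(v)+\mathcal S(h)$, where
$$
\mathcal A=t^{-1/2}\!\int|\Theta'|\big(P^2+|\nabla\varphi|^2\big),\quad \mathcal B(v)=t^{-1}\|\langle y\rangle^{-1}v_1\|^2,\quad \mathcal S(h)=\int\big(|\omega_t|h^2+\omega|\nabla h|^2\big).
$$
We abbreviate $\mathcal B=\mathcal B(v)$ and $\mathcal S=\mathcal S(h)$.

**Proposition 6.** As long as $\mathcal N\le T^{-2}$, there is a functional $E$ with $c\mathcal E\le E\le C\mathcal N$ and
$$\dot E+c\mathcal D\le C_T\Lambda\mathcal N .$$

*Proof.* The hypothesis implies (3.1).

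**Step 0: error terms.** Write $\mathcal R$ for any quantity bounded by $CT^{-c}\mathcal D+C_T\Lambda\mathcal N$. Then $(\mathcal R\mathcal D)^{1/2}=\mathcal R$. For $n=2,3$,
$$\|f\|_4^2\le C\|f\|_{H^1}\|\nabla f\|. \tag{5.3}$$
So $\|X\|_4^2\le CT^{-1}\|\nabla X\|$. Also $\|\mathsf d\|^2\le C\mathcal N/t$ and $t^{1/2}|X|\le C/T$. Hence
$$\mathfrak r:=(t^{-1/5}+t^{1/2}|X|)\,\mathsf d\qquad\text{satisfies}\qquad \|\mathfrak r\|^2=\mathcal R .$$

From $m=w/\theta+\bar W[1/\theta]+[(p-1)u/\theta]$ we get, with $r=\Theta m-w$,
$$
w=v+\Theta\nabla\varphi-r,\qquad t^{-1/2}|r|+|\nabla r|\le C\mathfrak r. \tag{5.4}
$$
From $\zeta+\Theta h=\zeta\big(1-\Theta^2/(\theta\bar\theta)\big)+\Theta^2[(p^{1-1/\gamma}-1)/\theta]$ and $\phi-\tilde\rho h=[(p-p^{1-1/\gamma})/\theta]$ we get
$$
z=-\nabla(\Theta h)+O(t^{1/2}\mathfrak r),\qquad \phi=\tilde\rho h+O(|X|). \tag{5.5}
$$

Note that $|h|+|P|\sim|\zeta|+|P|$. Write $[\log\theta]=-h+\varpi$, where $\varpi=h-\log(1+\tilde\rho h/\bar\sigma)+(1-1/\gamma)[q]$. By (4.1),
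$$|\nabla\varpi|\le C(|h|+t^{-7/10})|\nabla h|+C|\nabla P|+Ct^{-6/5}(|h|+|P|).$$
Now use $\omega\le2/T$, $\ \omega\bar\theta'^2\le Ct^{-2}$ and $\zeta=\bar\theta(e^{\varpi-h}-1)$. We obtain
$$
\|\omega^{1/2}\nabla\varpi\|^2=\mathcal R,\qquad t^{-2}\|\zeta\|^2+\|\omega^{1/2}z\|^2\le C\mathcal S+\mathcal R. \tag{5.6}
$$

Finally let $X^\circ=(P,w_1,z,t^{-1/2}\zeta)$, which omits $w_\perp$. Then
$$
|[N]|\le C\mathfrak g\,t^{-1/2}\big(|\nabla X|+t^{-1/2}|X^\circ|\big)+C|X|\big(|\nabla X|+|X|^2\big). \tag{5.7}
$$
To see this, expand each factor as background plus perturbation. A product containing a background factor gains $\mathfrak g$. In it we keep one perturbation factor and bound the others in $L^\infty$. We never need to keep $w_\perp$, because it always multiplies $\nabla_\perp X$. The remaining products are bounded by $|X|^3$, $|X||\nabla X|$ or $|\nabla X|^2\le t^{-1}|\nabla X|$.

**Step 1: sound leaves the layer.** By (2.1) and (5.4),
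$$P_t+\gamma\operatorname{div}(\Theta\nabla\varphi)=\gamma\operatorname{div}r+[N].$$
The field $\nabla\varphi_t+\nabla P$ is the gradient component of $m_t+\nabla P-\tilde\rho_tv$. By (5.2) and (3.2), its $L^2$ norm is at most $Ct^{-1}\mathcal N^{1/2}$. The same bound holds for $[N]$.

Let $\iota=\operatorname{sgn}(\theta_+-\theta_-)$ and $E_a=\iota t^{-1/2}\int\Theta^{-1/2}P\,\partial_1\varphi$. Integration by parts gives
$$
\dot E_a=-\frac{t^{-1/2}}4\int|\Theta'|\Big(\Theta^{-3/2}P^2+\gamma\Theta^{-1/2}\big(|\nabla\varphi|^2+2|\partial_1\varphi|^2\big)\Big)+\text{error}.
$$
The error is at most $Ct^{-3/2}\mathcal N+Ct^{-1/2}\|r\|\,\|\nabla(\Theta^{-1/2}\partial_1\varphi)\|$. By (5.4), the square of the last norm is at most $C\mathcal D+\mathcal R$. Hence
$$
\dot E_a+c\mathcal A\le\mathcal R,\qquad |E_a|\le CT^{-1/2}\|X\|^2. \tag{5.8}
$$

**Step 2: the entropy.** Let $\varkappa$ be the frequency dual to $x_\perp$, and let $M$ be the Fourier multiplier
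$$M=\exp\big(-K_0\arctan(\sqrt t\,|\varkappa|)\big).$$
It commutes with spatial derivatives and with functions of $(t,x_1)$. It satisfies $e^{-\pi K_0/2}\le M\le1$ and $M_t\le0$. The constant $K_0$ is fixed at the end of Step 3. Until then we use only $M\le1$, so that **no constant depends on $K_0$**.

We have $[\frac\sigma\theta W\cdot Z]=\frac\sigma\theta(\bar\theta'w_1+W\cdot z)+[\frac\sigma\theta]\bar W_1\bar\theta'$. So (2.2) and (5.4) give
$$
(\tilde\rho h)_t-a\Delta h=\Theta^{-2}\Theta'(v_1+\Theta\partial_1\varphi)-a\Delta\varpi+[N]+O(g\mathfrak r)+J, \tag{5.9}
$$
where $|J|\le C(|X|+t^{-7/10})|z|+Ct^{-6/5}(|X|+|\zeta|)$.

Test with $2\omega M^2h$. The left side is at least
$$
\frac d{dt}\int\omega\tilde\rho|Mh|^2+\int\Big(\big(|\omega_t|\tilde\rho+\omega\tilde\rho_t\big)|Mh|^2+2a\omega|\nabla Mh|^2+2a\omega'Mh\,\partial_1Mh\Big).
$$
By Lemma 2 and $t\chi^2\le y^4$, we have $\omega\tilde\rho_t\ge-(e^{-1}+C/T)\,t^{-2}\tilde\rho$. With (5.1), the second integral is therefore at least $c\,\mathcal S(Mh)$.

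On the right side, $\omega g\le C/t$. So the first term contributes at most $C(\mathcal B(Mv)+\mathcal A)^{1/2}\mathcal S(Mh)^{1/2}$, and $O(g\mathfrak r)$ contributes $\mathcal R$. After one integration by parts, $\Delta\varpi$ contributes $\mathcal R$ by (5.6).

For the remaining terms put $f=\omega^{1/2}M^2h$. Then $\|f\|_{H^1}^2\le C\mathcal N$ and $\|\nabla f\|^2\le C\mathcal S$, so (5.3) gives $\|X\|_4\|f\|_4\le CT^{-1}\mathcal D^{1/2}$. Since $\omega^{1/2}\mathfrak g\le Ct^{-1/5}$, the terms $[N]$ and $J$ contribute at most
$$
C\|X\|_4\|f\|_4\big(\|\nabla X\|+\|X\|_4^2+\|\omega^{1/2}z\|\big)+Ct^{-7/10}\|\omega^{1/2}z\|\,\mathcal N^{1/2}+Ct^{-6/5}\mathcal N=\mathcal R .
$$
Thus
$$
\frac d{dt}\int\omega\tilde\rho|Mh|^2+c\,\mathcal S(Mh)\le C\mathcal B(Mv)+C\mathcal A+\mathcal R. \tag{5.10}
$$

**Step 3: the divergence-free part.** Test (5.2) with $2M^2v$. All gradients drop out, and the left side becomes
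$$
\frac d{dt}\int\tilde\rho|Mv|^2+\int\tilde\rho_t|Mv|^2-2\int\tilde\rho\,M_tv\cdot Mv .
$$
We have $\operatorname{curl}\psi=\operatorname{curl}v+\nabla\Theta\times\nabla\varphi-\operatorname{curl}r$. So the viscous term is at most $-\frac32\mu\|\nabla Mv\|^2+C\mathcal A+\mathcal R$.

By (5.4) and (5.5),
$$
[\rho u\otimes u]=\tilde\rho\tilde u\,(e_1\otimes\psi^\flat+\psi^\flat\otimes e_1)+\tilde\rho\tilde u^2h\,e_1\otimes e_1+O(\mathfrak r),\qquad \psi^\flat=v+\Theta\nabla\varphi-a\nabla(\Theta h).
$$
Since $(\tilde\rho\tilde u)'=-\tilde\rho_t$ and $\operatorname{div}v=0$, the terms containing $v$ contribute exactly
$$
2\int\tilde\rho\tilde u\,\big(Mv\cdot\partial_1Mv+Mv\cdot\nabla Mv_1\big)=\int\tilde\rho_t|Mv|^2+2\int\tilde\rho_t|Mv_1|^2 .
$$
The first integral on the right cancels the same integral on the left side, so only the normal component remains. Young's inequality for the other terms yields
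$$
\frac d{dt}\int\tilde\rho|Mv|^2-2\int\tilde\rho\,M_tv\cdot Mv+\mu\|\nabla Mv\|^2\le C\big(\mathcal S(Mh)+\mathcal B(Mv)+\mathcal A\big)+\mathcal R .
$$
Add a large multiple $C_1$ of (5.10), and put $E_s=\int\tilde\rho\,(|Mv|^2+C_1\omega|Mh|^2)$. Then
$$
\dot E_s-2\int\tilde\rho\,M_tv\cdot Mv+\mu\|\nabla Mv\|^2+\mathcal S(Mh)+\mathcal B(Mv)\le C_2\mathcal B(Mv)+C\mathcal A+\mathcal R .
$$

Take the Fourier transform in $x_\perp$. Incompressibility gives
$$\sup_{x_1}|\hat v_1|^2\le\|\hat v_1\|_{L^2_{x_1}}\|\partial_1\hat v_1\|_{L^2_{x_1}}\le|\varkappa|\,\|\hat v\|_{L^2_{x_1}}^2 .$$
With $s=\sqrt t\,|\varkappa|$, it follows that
$$
C_2\mathcal B(Mv)\le\frac{C_3}t\int s\,\|\widehat{Mv}\|_{L^2_{x_1}}^2d\varkappa,\qquad\text{while}\qquad -\frac{2M_t}M=\frac{K_0}t\,\frac s{1+s^2}.
$$
Now fix $K_0$ so large that $C_3s\le\frac\mu2s^2+K_0(\inf\tilde\rho)\frac s{1+s^2}$ for all $s\ge0$. This absorbs $C_2\mathcal B(Mv)$. Since $M$ is bounded below,
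$$
\dot E_s+c\big(\|\nabla v\|^2+\mathcal S+\mathcal B\big)\le C\mathcal A+\mathcal R,\qquad E_s\sim\|v\|^2+\|\omega^{1/2}h\|^2. \tag{5.11}
$$

**Step 4: the basic energy.** Hardy's inequality in $x_1$ and the lower bound for $|\Theta'|$ on $|y|\le1$ give
$$
\delta t^{-1}\|\langle y\rangle^{-1}f\|^2\le C\|\partial_1f\|^2+Ct^{-1/2}\int|\Theta'|f^2. \tag{5.12}
$$
For $f=P$ and $f=w_1$, the last term is at most $C(\mathcal A+\mathcal B)+\mathcal R$, by (5.4).

Put $\mathcal I=\delta t^{-1}\|\langle y\rangle^{-2}X^\circ\|^2$. For $P$ and $w_1$, use (5.12) on $|y|\ge\eta^{-1/2}$ and Lemma 2 on the complement. For the other components use (5.6). This gives, for every $\eta>0$,
$$
\mathcal I\le C\eta\|\nabla X\|^2+C_\eta(\mathcal A+\mathcal B+\mathcal S+\mathcal R). \tag{5.13}
$$

Taking differences in (2.1) gives $P_t+\gamma\mathsf w=[N]$ and
$$
\begin{aligned}
\rho Dz&=\nabla[H]+[K]+O(\mathfrak gt^{-1}|X^\circ|)\,e_1,\\
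\rho Dw+\nabla P&=\mathcal L\psi-a\nabla[H]-a[K]+\big(\phi\bar p'/\bar\rho+O(\mathfrak gt^{-1}|X^\circ|)\big)e_1 .
\end{aligned}
$$
Test these with $P/\gamma$, $\beta z$ and $w$. The pressure terms cancel, and (3.4) gives the dissipation $c\|\nabla(w,z)\|^2$. The term $[H-H_0]$ contributes at most $Ct^{-3/2}\mathcal N$. Three groups of terms remain.

*Terms tested with components of $X^\circ$, other than $\phi\bar p'$.* These obey (5.7). They contribute at most $C\mathcal I^{1/2}\|\nabla X\|+C\mathcal I+\mathcal R$.

*The tangential term.* We have
$$
\begin{aligned}
[K]_\perp&=(z_\perp/\theta-\nabla_\perp P/p)H-\rho Z_j\nabla_\perp\psi_j\\
&=\nabla_\perp\big(\bar H\zeta/\bar\theta-\bar\rho\bar\theta'\psi_1\big)+O\big(|X|(|\nabla X|+t^{-1}|\zeta|)+t^{-1}\mathsf d\big).
\end{aligned}
$$
Pair this with $w_\perp$ and integrate the gradient by parts. By (5.3) and (5.6), the result is at most $C\mathcal I^{1/2}\|\nabla X\|+\mathcal R$.

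*The term $\int\phi\bar p'w_1/\bar\rho$.* Here $|\phi|\le C(|P|+|\zeta|)$, and the part with $P$ is $O(t^{-6/5}\mathcal N)$. For the part with $\zeta$, use (4.2) and
$$\min\{\ell\langle y\rangle,t^{1/4}\}\le\lambda\big(\ell\langle y\rangle^{-1}+t^{-1/4}\big).$$
By (5.1) and (5.12), this part is at most
$$
Ct^{-1}\|\zeta\|\,\mathcal I^{1/2}+C_T\,\ell t^{-1/2}\mathcal N^{1/2}(\mathcal D+\mathcal R)^{1/2}+C_Tt^{-5/4}\mathcal N\le C(\mathcal I+\mathcal S)+\mathcal R .
$$

To recover $\nabla P$, expand $\operatorname{div}G=\rho\operatorname{div}u+u\cdot\nabla\rho-\nu\Delta\log\theta$. This gives
$$|\operatorname{div}[G]|\le C\big(|\nabla X|+\mathfrak gt^{-1/2}|X^\circ|+|X|^2\big).$$
So Lemma 3 yields $\dot{\mathcal C}_0+\|\nabla P\|^2\le C(\|\nabla X\|+\mathcal I^{1/2})\|\nabla w\|+\mathcal R$. Note also that $\mathcal C_0\ge-C\|X\|^2$.

Let $E_b=\frac12\int(P^2/\gamma+\rho|w|^2+\beta\rho|z|^2)+\eta_1\mathcal C_0$. Choose $\eta_1$ small, and then $\eta$ in (5.13) small. Using (5.6) for $t^{-1}\|z\|^2$, we obtain
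$$
\dot E_b+c\|\nabla X\|^2\le C(\mathcal A+\mathcal B+\mathcal S)+\mathcal R,\qquad E_b\ge c\|X\|^2-Ct^{-1}\|\zeta\|^2. \tag{5.14}
$$

**Step 5: conclusion.** The estimates (5.8), (5.11) and (5.14) form a triangular system. Put $E=E_b+K_1E_s+K_2E_a$, with $1\ll K_1\ll K_2$ independent of $T$. Then $\dot E+c\mathcal D\le\mathcal R$ and $E\le C\mathcal N$. For $T_*$ large, $E\ge c\mathcal E$, and the part $CT^{-c}\mathcal D$ of $\mathcal R$ is absorbed. ∎

## 6. Proof of Theorem 1(a) and (b)

**The case $T\ge T_*$.** Part (a) follows from Proposition 5 with $Y(T)=0$. We prove (b) for every background provided by that proposition.

We have $\mathcal N(T)\le C_T\varepsilon^2$. Assume that $\mathcal N\le T^{-2}$ on $[T,t]$, and let a star denote the supremum over this interval.

On each slab $i\le y\le i+1$, the weight $\lambda$ is comparable to a constant. Interpolating on each slab and summing gives
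$$\sum_{j\le2}t^j\|\lambda^{1/2}\nabla^j\zeta\|^2\le C\|\lambda\zeta\|\,\|\zeta\|_{(4)}\le C_T\,t\,(\mathcal E\mathcal N)^{1/2}.$$
Since $\min\{\ell\langle y\rangle,t^{1/4}\}\le(1+\ell)\lambda^{1/2}$, estimate (4.2) yields
$$t^2\mathsf F^2\le C_T(1+\ell^2)(\mathcal E\mathcal N)^{1/2}.$$
Insert this into (3.5) and use $\int\ell^2ds/s\le C_T$. We get
$$\mathcal N^*\le C\mathcal N(T)+C\mathcal E^*+C_T(\mathcal E^*\mathcal N^*)^{1/2},\qquad\text{so}\qquad \mathcal N^*\le C_T\big(\mathcal N(T)+\mathcal E^*\big).$$
Proposition 6 now gives
$$
\mathcal N^*(t)+\int_T^t\mathcal D\,ds\le C_T\varepsilon^2+C_T\int_T^t\Lambda\mathcal N^*\,ds .
$$
Because $\int_T^\infty\Lambda\le C_T$, Gronwall's inequality bounds the left side by $C_T\varepsilon^2$. For $\varepsilon_0$ small this improves the assumption on $\mathcal N$.

By (3.1), $\mathsf F^2\le C\mathcal N$. So (3.6) gives $\|\nabla^4\psi\|^2\le C_T\varepsilon^2t^{-3}$. Also $\|\phi\|_{(4)}\le C\|(P,\zeta)\|_{(4)}$. The solution is therefore global and satisfies (1.2). Sobolev embedding in the rescaled variable gives (1.3).

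Let $f(t)=t^{-1}\|\zeta\|^2$. By (5.6), $\int_T^\infty f\,dt/t<\infty$. Since $\theta_t$ has degree $2$, we have $\|\zeta_t\|\le C\|\mathsf d\|$, so $t\dot f$ is bounded. Thus $f$ is integrable and Lipschitz in $\log t$, and $f\to0$. Hence
$$\|\zeta\|_\infty\le C\|\zeta\|^{1-n/4}\|\nabla^2\zeta\|^{n/4}=o(t^{1/2-n/4}).$$
By (1.3), the same holds for $\phi$ and $\psi$.

**The case $1\le T<T_*$ and $\delta\le\delta_*$.** On the fixed interval $[T,T_*]$, the profile solves the one-dimensional system up to a source that is $O(\delta)$ in every Sobolev space. For $\delta_*$ small, the local theory and (4.3) show that the planar solution exists there and that
$$\|Y\|_{(802)}\le C(T_*)\,\delta\le\sqrt\delta .$$
Likewise, for small $\varepsilon$ the perturbed solution exists on $[T,T_*]$, with $\|U\|_{H^4}+\|(\psi,\zeta)\|_{L^2_tH^5}\le C(T_*)\varepsilon$. We now apply Proposition 5 and the first case, starting from time $T_*$. ∎

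## 7. Proof of Theorem 1(c)

Choose $f\in C_c^\infty(\mathbb R^n)$ such that the divergence-free field $\Phi=(-\Delta_\perp f,\nabla_\perp\partial_1f)$ is not zero. For large $L$, take the data
$$\phi(T)=\zeta(T)=0,\qquad \psi(T)=L^{-1-n/2}\Phi(x/L).$$
Then $\varepsilon\le C/L$. Rescale by
$$
\begin{aligned}
(P_L,w_L,\psi_L,m_L)(s,x)&=L^{1+n/2}(P,w,\psi,m)(L^2s,Lx),\\
(\zeta_L,h_L)(s,x)&=L^{n/2}(\zeta,h)(L^2s,Lx).
\end{aligned}
$$
By (1.2), these functions are bounded in $L^2_x$, locally uniformly in $s>0$. Along a subsequence they converge weakly, and we mark the limits by the index $\infty$. The functions $\tilde\rho$ and $\Theta$ are invariant under this scaling. Also $L^2\|\mathfrak r(L^2s)\|\to0$, locally uniformly in $s>0$.

The pressure equation and (5.4) therefore give
$$\operatorname{div}w_\infty=0,\qquad m_\infty=\tilde\rho\,w_\infty .$$
The right side of (5.2) is the divergence of a tensor with $L^2$ norm at most $C\varepsilon t^{-1/2}$. Testing with $\Phi(x/L)$ shows that $\langle m_L(s),\Phi\rangle$ differs from its initial value by at most $C\sqrt s$. That initial value is at least $(\inf\tilde\rho)\|\Phi\|^2>0$. Hence
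$$
\langle\tilde\rho\,w_\infty(s),\Phi\rangle>0\qquad\text{for almost every small }s>0. \tag{7.1}
$$

Suppose that the improved bound for $\psi$ holds. Then $\psi_L\to0$ locally uniformly, so $w_\infty=-a\nabla\zeta_\infty$. A divergence-free gradient in $L^2(\mathbb R^n)$ vanishes. This contradicts (7.1).

Suppose instead that the improved bound for $\zeta$ holds. Then $\zeta_L$, $h_L$ and the correspondingly rescaled $[\log\theta]$ tend to zero locally uniformly. Equation (5.9) can be written as
$$(\tilde\rho h)_t+a\Delta[\log\theta]=\Theta^{-2}\Theta'w_1+O(\mathfrak r).$$
Passing to the limit in distributions gives $\Theta'w_{\infty,1}=0$. So $w_{\infty,1}=0$, and then $\operatorname{div}_\perp w_{\infty,\perp}=0$. It follows that
$$\langle\tilde\rho\,w_\infty,\Phi\rangle=-\int\tilde\rho\,\big(w_{\infty,1}\Delta_\perp f+\partial_1f\,\operatorname{div}_\perp w_{\infty,\perp}\big)=0,$$
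which again contradicts (7.1). ∎
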